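\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{asmpt}{Assumption}[section]

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\title{Equivariant Szeg\H{o} kernel asymptotics by Borel summation and highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose given a holomorphic Hamiltonian action of a compact connected Lie group on a Hodge manifold, which lifts to the polarizing line bundle and has nowhere vanishing moment map. Paoletti found the scaling asymptotics of the Szeg\H{o} kernels of the isotypical components of the Hardy space, as the weight tends to infinity along a regular ray. We give a short proof, which starts from the ordinary Bergman kernel expansion and uses no Fourier integral operator, no character formula and no stationary phase. It also removes the auxiliary hypotheses from the accompanying rapid decay estimates.
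\end{abstract}

\section{Introduction}

Let $A$ be a positive Hermitian holomorphic line bundle, of curvature $-2\imath\,\omega$, on a connected projective manifold $(M,J)$ of complex dimension $d$, and let $\rho=\omega(\cdot,J\cdot)$ be the K\"ahler metric. The unit circle bundle $\pi:X\to M$ in the dual bundle $A^\vee$ carries the connection form $\alpha$, with $\dd\alpha=2\,\pi^*\omega$, and the volume form $(2\pi)^{-1}\alpha\wedge\pi^*(\omega^d/d!)$. We give $X$ the metric for which $\pi$ is a Riemannian submersion with horizontal bundle $\ker\alpha$ and fibers of length one. The Hardy space is the orthogonal sum $H(X)=\bigoplus_{n\ge0}H_n$, where $H_n\cong H^0(M,A^{\otimes n})$ consists of the holomorphic functions on $A^\vee$ that are homogeneous of degree $n$ on the fibers.

Let $G$ be a compact connected Lie group of dimension $d_G$ and rank $r_G$, and put $n_G:=(d_G-r_G)/2$. We fix an invariant scalar product $\langle\cdot,\cdot\rangle$ on its Lie algebra $\fg$, and use it to identify $\fg^\vee$ with $\fg$ and to measure volumes. Suppose that $G$ acts holomorphically on $(M,2\omega)$ with equivariant moment map $\Phi$, and that the action lifts to $X$ with generators
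\begin{equation}\label{eqn:lift}
\xi_X=\xi_M^\sharp-\langle\Phi,\xi\rangle\,\partial_\theta,
\qquad \dd\langle\Phi,\xi\rangle=2\,\omega(\xi_M,\cdot)\qquad(\xi\in\fg).
\end{equation}
Here $\sharp$ is the horizontal lift and $\partial_\theta$ generates fiber rotation. Then $G$ acts unitarily on each $H_n$ by $(g\,s)(x)=s(g^{-1}x)$.

Choose a maximal torus $T$, with Lie algebra $\ft$, and a system of positive roots, with half sum $\delta$. As in \cite{pao}, $V_\nu$ is the irreducible representation of highest weight $\nu-\delta$, and $d_\nu$ is its dimension. We fix such a label $\nu$. It is regular, so its coadjoint orbit $\cO$ is a copy of $G/T$. Let $\mathcal C:=\mathbb R_+\cdot\cO$. The standing hypotheses of \cite{pao} are the following, and we adopt them.

\begin{asmpt}\label{asmpt}
\begin{enumerate}
\item $\Phi$ vanishes nowhere;
\item $\Phi$ is transverse to $\mathcal C$, and $M_\cO:=\Phi^{-1}(\mathcal C)$ is not empty;
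\item $\delta$ is an integral weight of $G$.
\end{enumerate}
\end{asmpt}

Put $X_\cO:=\pi^{-1}(M_\cO)$. For $k=1,2,\ldots$ the $V_{k\nu}$-isotypical component of $H(X)$ is finite dimensional (\cite{gs2}, \S2 of \cite{pao-torus}), so its orthogonal projector has a smooth kernel $\Pi_{k\nu}$. The asymptotics of $\Pi_{k\nu}$ for $k\to+\infty$ were studied for tori in \cite{pao-torus}, for $U(2)$ and $SU(2)$ in \cite{gp1} and \cite{gp2}, and in the present generality by Paoletti in \cite{pao}. We shall give new proofs of the three theorems in the introduction of \cite{pao}. The first two say where $\Pi_{k\nu}$ concentrates.

\begin{thm}\label{thm:orbit}
Given $C,\epsilon>0$, we have $\Pi_{k\nu}(x,y)=O(k^{-\infty})$ uniformly for $\dist_X(G\,x,G\,y)\ge C\,k^{\epsilon-1/2}$.
\end{thm}

\begin{thm}\label{thm:locus}
Given $C,\epsilon>0$, we have $\Pi_{k\nu}(x,y)=O(k^{-\infty})$ uniformly for $\max\{\dist_X(x,X_\cO),\dist_X(y,X_\cO)\}\ge C\,k^{\epsilon-1/2}$.
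\end{thm}

In \cite{pao}, Theorem \ref{thm:orbit} requires that $\cO$ miss the annihilator of $\ft$, and Theorem \ref{thm:locus} requires a free action. Neither condition is needed here.

The third and main theorem involves some more notation. For $m\in M_\cO$ write $\Phi(m)=\varsigma(m)\,h_m\cdot\nu$, with $\varsigma(m)>0$ and $h_m\in G$, and set
$$
\ft'_m:=\big\{\eta\in\fg:\ [\eta,\Phi(m)]=0,\ \langle\Phi(m),\eta\rangle=0\big\}.
$$
Let $N_m\subseteq T_mM$ be the normal space to $M_\cO$. Let $\fg_M(m)$ be the tangent space to the orbit through $m$, and $W_m$ the orthocomplement of $\fg_M(m)+J\,\fg_M(m)$. For $U_1,U_2\in T_mM$ put
$$
\psi_2(U_1,U_2):=-\imath\,\omega_m(U_1,U_2)-\tfrac12\,\|U_1-U_2\|^2 .
$$

\begin{defn}\label{defn:Psi}
Let $\mathcal D(m)^2$ be the determinant of the quadratic form $\eta\mapsto\|\eta_M(m)\|^2$ in an orthonormal basis of $\ft'_m$. Let $S_\nu$ be the automorphism $[\nu,\cdot]$ of $\ft^\perp$, and $\vol(\cO)$ the symplectic volume of $\cO$. We set
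$$
\Psi_\nu(m):=\frac{2^{\frac{r_G+1}{2}}\,\pi}{\|\Phi(m)\|\,\mathcal D(m)}\cdot
\frac{\vol(\cO)^2}{|\det S_\nu|}\cdot\frac{\vol(T)}{\vol(G)^2}.
$$
\end{defn}

The middle factor does not change when $\nu$ is rescaled, so this is the function $\Psi_\nu$ of \cite{pao}. Below, $x+U$ refers to Heisenberg local coordinates centered at $x$ (see \S\ref{sctn:prel}), chosen locally so as to vary smoothly with $x$.

\begin{thm}\label{thm:main}
Let $x\in X_\cO$ have trivial stabilizer in $G$, let $m=\pi(x)$, and fix $C>0$ and $\epsilon\in(0,1/6)$. Uniformly for $v_1,v_2\in N_m$ and $w_1,w_2\in W_m$ of norm at most $C\,k^\epsilon$, as $k\to+\infty$ we have
\begin{align*}
&\Pi_{k\nu}\Big(x+\frac{v_1+w_1}{\sqrt k},\,x+\frac{v_2+w_2}{\sqrt k}\Big)\\
&\quad\sim\Psi_\nu(m)\Big(\frac{k}{\varsigma(m)\,\pi}\Big)^{d+\frac{1-r_G}{2}}
e^{\frac{1}{\varsigma(m)}\left[\psi_2(w_1,w_2)-\|v_1\|^2-\|v_2\|^2\right]}
\Big[1+\sum_{j\ge1}k^{-j/2}P_j\Big],
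\end{align*}
where $P_j=P_j(m;v_1,v_2,w_1,w_2)$ is a polynomial of degree $\le3j$ and parity $j$. The expansion is uniform on compact subsets of the locus of $X_\cO$ where the action is free.
\end{thm}

The sign $\sim$ has the following meaning. Let $R$ be the largest of the norms of $v_1,v_2,w_1,w_2$. For all $N,L\ge1$, the two sides agree up to $O(k^{-L})$ when the terms with $j\ge N$ are replaced by $O\big(k^{-N/2}(1+R)^{3N}\big)$.

The proof in \cite{pao} combines the parametrix of Boutet de Monvel and Sj\"ostrand \cite{bs} with the Kirillov character formula. The resulting oscillatory integral is cut down in several stages, by Fourier analysis on $G$ and by integrations by parts in different variables, and is then evaluated by stationary phase. We replace all this by an exact decomposition of $\Pi_{k\nu}$ into \emph{positive} kernels $K_{t,h}$, indexed by $t>0$ and $hT\in G/T$. The parameter $t$ comes from Borel summation over the degree $n$, and $h$ selects a highest weight vector. Positivity and holomorphy bound $K_{t,h}$ by a Gaussian in $t\,\Phi-k\,h\cdot\nu$ (Lemma \ref{lem:bound}). After that, only Taylor's formula and a Gaussian integral are needed. The one analytic input is the Bergman kernel expansion, in which no group appears.

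Several of the ingredients have a history. The Borel sum reverses Zelditch's passage from the parametrix to the Bergman kernel \cite{z}, and its exponent is the phase used in \cite{sz}. Tensor powers of highest weight vectors are classical in semiclassical analysis \cite{si}. They underlie the shifting trick of \cite{gs1}, applied to related kernels in \cite{ga}. Estimating equivariant sections along the flow of $J\xi_M$ is also an idea from \cite{gs1}. The closest relatives of Lemma \ref{lem:bound} that we know are the large deviation bounds for tensor powers of a representation in \cite{bcv} and \cite{fw}. The final rescaling in Heisenberg coordinates follows \cite{sz}, \cite{pao-scal} and \cite{pao}.

We close by noting that Lemma \ref{lem:bound} uses the integrability of $J$. We therefore say nothing about the almost complex extension suggested in \cite{pao}.

\section{Examples}

The symplectic form of $\cO$ at $\nu$ is represented on $\ft^\perp$ by $S_\nu$. Hence $\vol(\cO)=|\det S_\nu|^{1/2}\,\vol(G)/\vol(T)$, and Definition \ref{defn:Psi} reduces to
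$$
\Psi_\nu(m)=\frac{2^{\frac{r_G+1}{2}}\,\pi}{\|\Phi(m)\|\,\mathcal D(m)\,\vol(T)}.
$$
We test this on $M=\mathbb P^1$ and $X=S^3\subset\mathbb C^2$, where the projector onto $H_n$ has kernel $\frac{n+1}{\pi}(x_1\bar y_1+x_2\bar y_2)^n$.

\begin{exmp}
Let $G=SU(2)$, so that $\nu$ is a positive integer and $d_\nu=\nu$. The isotypical component is $H_{k\nu-1}$, and $\Pi_{k\nu}(x,x)=k\nu/\pi$. On the other hand $\varsigma=1/\nu$, $\mathcal D=1$ and $\|\Phi\|\,\vol(T)=2\pi$. Thus $\Psi_\nu=1$, and the leading term is exact.
\end{exmp}

\begin{exmp}
Let $G=(S^1)^2$ act with $\Phi=(|x_1|^2,|x_2|^2)$, and let $\nu_1,\nu_2>0$. Put $n=k(\nu_1+\nu_2)$ and $p=\nu_1/(\nu_1+\nu_2)$. On $X_\cO=\{|x_1|^2=p\}$, Stirling's formula gives
$$
\Pi_{k\nu}(x,x)=\frac{n+1}{\pi}\binom{n}{k\nu_1}p^{k\nu_1}(1-p)^{k\nu_2}
\sim\frac{(n/\pi)^{1/2}}{\pi\sqrt{2p(1-p)}}.
$$
This agrees with Theorem \ref{thm:main}, since $k/\varsigma=n$, $\vol(T)=4\pi^2$ and $\|\Phi\|\,\mathcal D=\sqrt{p(1-p)}$.
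\end{exmp}

\section{Preliminaries}\label{sctn:prel}

Our conventions are as follows.
\begin{enumerate}
\item $c$ and $C$ are positive constants, and $R_j$ is a smooth function vanishing to order $j$ at the origin. All three may change from line to line.
\item $\dd g$ and $\dd h$ are the invariant probability measures on $G$ and $G/T$.
\item In a unitary representation the Hermitian product is $(\cdot,\cdot)$, and $\hat\xi$ is the self-adjoint operator such that $e^{\tau\xi}$ acts as $e^{\imath\tau\hat\xi}$.
\end{enumerate}
We shall use the Weyl dimension formula in its symplectic form (see \cite{ki}):
\begin{equation}\label{eqn:dim}
d_{k\nu}=(k/2\pi)^{n_G}\,\vol(\cO).
\end{equation}

Heisenberg local coordinates \cite{sz} centered at $x\in X$ are written $x+(\theta,U)$, with $\theta\in\mathbb R$ and $U\in T_mM$, $m=\pi(x)$. We abbreviate $x+(0,U)$ to $x+U$. Fiber rotation is translation in $\theta$, the variable $U$ is a chart on $M$ whose differential at $m$ is the identity, and
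\begin{equation}\label{eqn:alpha}
\alpha=\dd\theta+\omega_m(U,\dd U)+O(\|U\|^2).
\end{equation}

Let $B_{(n)}$ be the Bergman kernel, that is, the kernel of the orthogonal projector onto $H_n$. Its expansion is standard. See Corollary 1 of \cite{ch} for the form below, \S3 of \cite{sz} for (\ref{eqn:E}), and Theorem 3.1 of \cite{bbs} for an elementary proof near the diagonal.

\begin{thm}\label{thm:bergman}
There are $E,a_0,a_1,\ldots\in\mathcal C^\infty(X\times X)$ such that for every $N$, uniformly on $X\times X$,
$$
B_{(n)}=(n/\pi)^d\,E^n\sum_{j<N}a_j\,n^{-j}+O(n^{d-N}).
$$
Moreover $a_0(x,x)=1$, $|E(x,y)|<1$ if $\pi(x)\ne\pi(y)$, and
\begin{equation}\label{eqn:E}
E\big(x+(\theta,U_1),\,x+U_2\big)=\exp\big(\imath\theta+\psi_2(U_1,U_2)+R_3(U_1,U_2)\big).
\end{equation}
\end{thm}

In particular $\Re E<1$ off the diagonal of $X\times X$, while $1-\Re E(x+(\theta,U),x)=\frac12(\theta^2+\|U\|^2)+R_3$. By compactness,
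\begin{equation}\label{eqn:ReE}
1-\Re E(x,y)\ge c\,\dist_X(x,y)^2\qquad(x,y\in X).
\end{equation}

The next two lemmas are known (\cite{pao-torus}, \cite{pao}), and we include their short proofs. In both, $\xi_M$ stands for $\xi_M(m)$ and $\omega$ for $\omega_m$.

\begin{lem}\label{lem:action}
For small $\xi\in\fg$ and $U\in T_mM$,
$$
e^{-\xi}(x+U)=x+\Big(\langle\Phi(m),\xi\rangle+\omega(\xi_M,U)+R_3(\xi,U),\ U-\xi_M+R_2(\xi,U)\Big).
$$
\end{lem}

\begin{proof}
The flow of $-\xi_X$ projects to the curve $U(\tau)=U-\tau\,\xi_M+R_2(\xi,U)$. By (\ref{eqn:lift}) and (\ref{eqn:alpha}),
$$
\dot\theta=\langle\Phi(m),\xi\rangle+2\,\omega(\xi_M,U(\tau))+\omega(U(\tau),\xi_M)+R_3
=\langle\Phi(m),\xi\rangle+\omega(\xi_M,U)+R_3 .
$$
Now integrate over $0\le\tau\le1$.
\end{proof}

\begin{lem}\label{lem:normal}
For $m\in M_\cO$, the map $\eta\mapsto J\eta_M$ is an isomorphism $\ft'_m\to N_m$. Moreover $N_m$ is orthogonal to $\fg_M(m)$, and $\omega$ vanishes on $N_m\times N_m$.
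\end{lem}

\begin{proof}
The tangent space of $\mathcal C$ at $\Phi(m)$ is $\mathbb R\,\Phi(m)+[\fg,\Phi(m)]=(\ft'_m)^\perp$, and $\dd_m\langle\Phi,\eta\rangle=2\,\rho(J\eta_M,\cdot)$. So the first claim is a restatement of transversality. Since $M_\cO$ is invariant, $\fg_M(m)$ is tangent to it. Finally, for $v_1,v_2\in N_m$ we have $Jv_1\in\fg_M(m)$, whence $\omega(v_1,v_2)=\rho(Jv_1,v_2)=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:orbit} and \ref{thm:locus}}

We first set up the decomposition of $\Pi_{k\nu}$ on which all three proofs rest. The Bergman kernel does not decay along the fibers of $X$, but its Borel sum
$$
B_t:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,B_{(n)}\qquad(t>0)
$$
does.

\begin{lem}\label{lem:borel}
There are $b_j\in\mathcal C^\infty(X\times X)$, with $b_0(x,x)=1$, such that for every $N$, uniformly on $X\times X$ and for $t\ge1$,
$$
B_t=(t/\pi)^d\,e^{t(E-1)}\sum_{j<N}b_j\,t^{-j}+O(t^{d-N}).
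$$
\end{lem}

\begin{proof}
We may take $N\ge d$. We may also assume that the $a_j$ are supported where $|E|>1/2$, at the cost of an exponentially small error. The rational function $n!/(n-d+j)!$ has leading term $n^{d-j}$. A triangular change of coefficients therefore turns Theorem \ref{thm:bergman} into
$$
B_{(n)}=\pi^{-d}\sum_{j<N}b_j\,\frac{n!\,E^{n-d+j}}{(n-d+j)!}+O\Big(\frac{n!}{(n-d+N)!}\Big)\qquad(n\ge0),
$$
with $b_j$ smooth and $b_0=a_0E^d$. Terms with $n-d+j<0$ are omitted. Multiply by $e^{-t}t^n/n!$ and sum over $n$. By the exponential series, the $j$-th term gives $\pi^{-d}b_j\,t^{d-j}e^{t(E-1)}+O(e^{-t})$, and the remainder gives $O(t^{d-N})$.
\end{proof}

By Assumption \ref{asmpt}, both $\nu$ and $\nu-\delta$ are dominant integral weights. Let $\be$ and $\be'$ be unit highest weight vectors of these weights, in the corresponding irreducible representations. Then $\be_k:=\be^{\otimes(k-1)}\otimes\be'$ is a highest weight vector of weight $k\nu-\delta$, so it generates a copy of $V_{k\nu}$. With $f(g):=(g\be,\be)$ and $f'(g):=(g\be',\be')$ we have
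\begin{equation}\label{eqn:fk}
f_k(g):=(g\be_k,\be_k)=f(g)^{k-1}f'(g),\qquad|f_k|\le1 .
\end{equation}
The linear form $\xi\mapsto(\hat\xi\be,\be)$ is $T$-invariant and agrees with $\nu$ on $\ft$. Therefore
\begin{equation}\label{eqn:mean}
(\hat\xi\,h\be,h\be)=\langle h\cdot\nu,\xi\rangle\qquad(\xi\in\fg,\ h\in G).
\end{equation}

Write the $V_{k\nu}$-isotypical component of $H_n$ as a unitary tensor product $V_{k\nu}\otimes L_n$, where $G$ acts trivially on $L_n$. Only finitely many $L_n$ are nonzero. For $hT\in G/T$, let $\Pi_{n,h}$ be the kernel of the orthogonal projector onto $h\be_k\otimes L_n$, and define
$$
K_{t,h}:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,\Pi_{n,h}.
$$
These kernels also depend on $k$. They are positive semidefinite, so
\begin{equation}\label{eqn:CS}
|K_{t,h}(x,y)|^2\le K_{t,h}(x,x)\,K_{t,h}(y,y).
\end{equation}

\begin{lem}\label{lem:decomp}
We have
\begin{align}
\Pi_{k\nu}&=d_{k\nu}\int_0^{+\infty}\dd t\int_{G/T}K_{t,h}\,\dd h,\label{eqn:PiK}\\
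K_{t,h}(x,y)&=d_{k\nu}\int_G\overline{f_k(h^{-1}gh)}\,B_t(g^{-1}x,y)\,\dd g.\label{eqn:KB}
\end{align}
\end{lem}

\begin{proof}
Let $p_h$ be the orthogonal projector of $V_{k\nu}$ onto the line through $h\be_k$. By Schur's lemma, $d_{k\nu}\int p_h\,\dd h$ is the identity. Together with $\int_0^{+\infty}e^{-t}t^n\,\dd t=n!$, this gives (\ref{eqn:PiK}). By Schur orthogonality, $d_{k\nu}\int\overline{(gh\be_k,h\be_k)}\,g\,\dd g$ acts as $p_h$ on $V_{k\nu}$ and as zero on the other irreducible representations. Applying this to each $H_n$ and summing gives (\ref{eqn:KB}).
\end{proof}

The following estimate takes the place of all the integrations by parts.

\begin{lem}\label{lem:bound}
For all $k\ge1$, $t>0$, $h\in G$ and $x\in X$, with $m=\pi(x)$,
$$
K_{t,h}(x,x)\le C\,(1+t)^d\exp\Big(-c\,\frac{\|t\,\Phi(m)-k\,h\cdot\nu\|^2}{t+k}\Big).
$$
\end{lem}

\begin{proof}
Let $\|\xi\|\le1$, and extend the action linearly to $A^\vee$. By (\ref{eqn:lift}), $J\xi_{A^\vee}=(J\xi_M)^\sharp+\langle\Phi,\xi\rangle\,r\partial_r$, where $r=|\cdot|$ is the fiber norm. Let $x_\xi\in A^\vee$ be the image of $x$ under the time one flow of this field. Horizontal lifts preserve $r$, so
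$$
|x_\xi|^2=1+2\,\langle\Phi(m),\xi\rangle+O(\|\xi\|^2).
$$
Any $s\in H_n$ is holomorphic, so $(J\xi_{A^\vee})s=\imath\,\xi_{A^\vee}s=\hat\xi s$. Hence $s(x)=(e^{-\hat\xi}s)(x_\xi)$. By homogeneity and the bound $B_{(n)}\le C(1+n)^d$ on the diagonal,
$$
|s(x)|^2\le C\,(1+n)^d\,|x_\xi|^{2n}\,\|e^{-\hat\xi}s\|^2 .
$$
If $s$ is a unit vector in $h\be_k\otimes L_n$, then by (\ref{eqn:mean})
$$
\|e^{-\hat\xi}s\|^2=\|e^{-\hat\xi}h\be\|^{2(k-1)}\,\|e^{-\hat\xi}h\be'\|^2
\le C\,e^{-2k\langle h\cdot\nu,\xi\rangle+Ck\|\xi\|^2}.
$$
Now $\Pi_{n,h}(x,x)$ is the maximum of $|s(x)|^2$ over such $s$, or zero if $L_n=0$. Sum over $n$, using $\sum_n(1+n)^da^n/n!\le C(1+a)^de^a$ with $a=t\,|x_\xi|^2$. Setting $\Lambda:=t\,\Phi(m)-k\,h\cdot\nu$, we get
$$
K_{t,h}(x,x)\le C\,(1+t)^d\exp\big(2\,\langle\Lambda,\xi\rangle+C\,(t+k)\,\|\xi\|^2\big).
$$
Since $\|\Lambda\|\le C(t+k)$, we may choose $\xi=-c\,\Lambda/(t+k)$ with $c$ small.
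\end{proof}

As $\|\Phi\|$ is bounded above and away from zero, for a large constant $D$ we have $\|\Lambda\|\ge c\,(t+k)$ whenever $t\notin[k/D,Dk]$. By Lemma \ref{lem:bound} and (\ref{eqn:CS}), these values of $t$ contribute $O(k^{-\infty})$ to (\ref{eqn:PiK}), uniformly on $X\times X$. \emph{From now on $k/D\le t\le Dk$.} In this range, for any fixed $\epsilon>0$, we have the uniform estimates
\begin{align}
K_{t,h}(x,y)&=O(k^{-\infty})\quad\text{if }\ \|t\,\Phi(\pi(x))-k\,h\cdot\nu\|\ge c\,k^{\epsilon+1/2},\label{eqn:locK}\\
B_t(x,y)&=O(k^{-\infty})\quad\text{if }\ \dist_X(x,y)\ge c\,k^{\epsilon-1/2}.\label{eqn:locB}
\end{align}
The first follows from Lemma \ref{lem:bound} and (\ref{eqn:CS}), and the second from Lemma \ref{lem:borel} and (\ref{eqn:ReE}).

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Estimate (\ref{eqn:locB}) applies to $B_t(g^{-1}x,y)$ for every $g\in G$. Insert it in (\ref{eqn:KB}) and (\ref{eqn:PiK}), recalling that $|f_k|\le1$ and that $d_{k\nu}$ grows polynomially.
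\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locus}]
By symmetry we may assume that $m=\pi(x)$ is at distance at least $Ck^{\epsilon-1/2}$ from $M_\cO$. We have $\dist(\Phi(m),\mathcal C)\ge c\,\dist_M(m,M_\cO)$. This holds near $M_\cO$ by transversality, and elsewhere by compactness, since $0\notin\Phi(M)$. Therefore
$$
\|t\,\Phi(m)-k\,h\cdot\nu\|\ge t\,\dist(\Phi(m),\mathcal C)\ge c\,k^{\epsilon+1/2}
$$
for all $t$ and $h$, and (\ref{eqn:locK}) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Conjugating $T$, the positive roots and $\nu$ by $h_m$ changes nothing in the statement. So we may assume that $\Phi(m)=\varsigma\,\nu$, where $\varsigma=\varsigma(m)$. Then $\ft'_m$ is the orthocomplement of $\nu$ in $\ft$. Fix $\epsilon'\in(\epsilon,1/6)$, and put $U_j:=v_j+w_j$ and $x_j:=x+U_j/\sqrt k$. As before, $\xi_M$ means $\xi_M(m)$. All the estimates below are locally uniform in $x$ on the locus of $X_\cO$ where the action is free.

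\medskip\noindent\emph{Step 1: localization.}
By Lemma \ref{lem:decomp},
\begin{equation}\label{eqn:triple}
\Pi_{k\nu}(x_1,x_2)=d_{k\nu}^2\iiint\overline{f_k(h^{-1}gh)}\,B_t(g^{-1}x_1,x_2)\,\dd g\,\dd h\,\dd t .
\end{equation}
We claim that, up to $O(k^{-\infty})$, the integral may be restricted to the region $\Omega_k$ given by
$$
t=\frac{k+\sqrt k\,u}{\varsigma},\qquad hT=e^{\gamma/\sqrt k}\,T,\qquad g=e^{\xi/\sqrt k},
$$
where $u\in\mathbb R$, $\gamma\in\ft^\perp$ and $\xi\in\fg$ have norm at most $k^{\epsilon'}$.

Indeed, let $\Lambda:=t\varsigma\,\nu-k\,h\cdot\nu$. The triangle inequality gives $\|\Lambda\|\ge|t\varsigma-k|\,\|\nu\|$, and then $2\|\Lambda\|\ge k\,\|\nu-h\cdot\nu\|$. Since $hT\mapsto h\cdot\nu$ is an embedding, $\|\Lambda\|\ge c\,k^{\epsilon'+1/2}$ unless $(t,hT)$ is as above. As $t\,\Phi(\pi(x_1))=t\varsigma\,\nu+O(k^{\epsilon+1/2})$, estimate (\ref{eqn:locK}) disposes of all other pairs $(t,hT)$. Next, $g\mapsto g^{-1}x$ is an embedding because the stabilizer of $x$ is trivial, and $G$ acts by isometries. Hence
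$$
\dist_X(g^{-1}x_1,x_2)\ge c\,\dist_G(g,1)-C\,k^{\epsilon-1/2},
$$
and (\ref{eqn:locB}) disposes of all other $g$.

\medskip\noindent\emph{Step 2: Taylor expansion.}
For $z=(u,\gamma,\xi,U_1,U_2)$ near the origin, with $U_j\in N_m\oplus W_m$, let
$$
\Gamma(z):=\frac{1+u}{\varsigma}\Big[E\big(e^{-\xi}(x+U_1),\,x+U_2\big)-1\Big]
+\log\overline{f(e^{-\gamma}e^{\xi}e^{\gamma})}.
$$
Recall that $\vol(G/T)=\vol(G)/\vol(T)$. By Lemma \ref{lem:borel} and (\ref{eqn:fk}), the contribution of $\Omega_k$ to (\ref{eqn:triple}) is
\begin{equation}\label{eqn:rescaled}
A_k\int_{\Omega_k}\Big[e^{k\,\Gamma(z/\sqrt k)}\sum_{j<N}k^{-j}c_j\big(z/\sqrt k\big)+O(k^{-N})\Big]\dd\xi\,\dd\gamma\,\dd u,
\end{equation}
where
$$
A_k:=d_{k\nu}^2\;\frac{k^{(1-2n_G-d_G)/2}\,\vol(T)}{\varsigma\,\vol(G)^2}\,\Big(\frac{k}{\varsigma\pi}\Big)^d .
$$
The smooth functions $c_j$ collect the $b_j$, the powers of $1+u$, the factor $\overline{f'/f}$ and the Jacobians of the exponential charts. In particular $c_0(0)=1$.

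We compute $\Gamma$ to second order. By (\ref{eqn:mean}),
$$
\log f(e^\xi)=\imath\,\langle\nu,\xi\rangle-\tfrac12\,q(\xi)+R_3,\qquad q(\xi):=\|\hat\xi\be\|^2-\langle\nu,\xi\rangle^2 .
$$
Here $q\ge0$ by the Cauchy--Schwarz inequality, and $q=0$ on $\ft$. Since $\mathrm{Ad}_{e^{-\gamma}}\xi=\xi-[\gamma,\xi]+R_3$,
$$
\log\overline{f(e^{-\gamma}e^{\xi}e^{\gamma})}=-\imath\,\langle\nu,\xi\rangle+\imath\,\langle[\nu,\gamma],\xi\rangle-\tfrac12\,q(\xi)+R_3 .
$$
By Lemma \ref{lem:action} and (\ref{eqn:E}), the square bracket in $\Gamma$ equals
$$
\imath\,\langle\Phi(m),\xi\rangle-\tfrac12\,\langle\Phi(m),\xi\rangle^2+\imath\,\omega(\xi_M,U_1)+\psi_2(U_1-\xi_M,U_2)+R_3 .
$$
The terms linear in $\xi$ cancel in $\Gamma$, because $\Phi(m)=\varsigma\nu$. By Lemma \ref{lem:normal}, the spaces $\fg_M(m)$, $N_m$ and $W_m$ are mutually orthogonal and $\omega(v_1,v_2)=0$. Also $\omega(w_j,\cdot)$ vanishes on $\fg_M(m)+N_m$. It follows that $\Gamma=\Gamma_2+R_3$, with
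\begin{equation}\label{eqn:Gamma2}
\Gamma_2=\imath\,\big\langle u\,\nu+[\nu,\gamma],\xi\big\rangle+\frac{\imath}{\varsigma}\,\omega(\xi_M,v_1+v_2)-\tfrac12\,Q(\xi)+\kappa,
\end{equation}
$$
Q(\xi):=q(\xi)+\frac{\|\xi_M\|^2+\langle\Phi(m),\xi\rangle^2}{\varsigma},\qquad
\kappa:=\frac{\psi_2(w_1,w_2)-\frac12\|v_1-v_2\|^2}{\varsigma}.
$$
The form $Q$ is positive definite, since $\xi_X(x)\ne0$ for $\xi\ne0$. Thus $\Re\,\Gamma_2\le0$.

In the Taylor expansion of $k\,\Gamma(z/\sqrt k)-\Gamma_2(z)$, the coefficient of $k^{-l/2}$, $l\ge1$, is homogeneous of degree $l+2\le3l$. On $\Omega_k$ we have $k^{-1/2}(1+\|z\|)^3=O(k^{3\epsilon'-1/2})$, which tends to zero. So Taylor's formula shows that the bracket in (\ref{eqn:rescaled}) equals
\begin{equation}\label{eqn:taylor}
e^{\Gamma_2(z)}\sum_{j<N}k^{-j/2}\,p_j(z)+O\big(k^{-N(1/2-3\epsilon')}\big),
\end{equation}
where $p_0=1$ and $p_j$ is a polynomial of degree $\le3j$ and parity $j$.

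\medskip\noindent\emph{Step 3: the Gaussian integral.}
The map $(u,\gamma)\mapsto\zeta:=u\,\nu+[\nu,\gamma]$ is a linear isomorphism onto $(\ft'_m)^\perp$, with Jacobian $\|\nu\|\,|\det S_\nu|$. By Lemma \ref{lem:normal} we may write $v_1+v_2=J\eta_M$ with $\eta\in\ft'_m$. Then
$$
e^{\Gamma_2}=e^{\kappa}\,e^{\imath\langle\zeta,\xi\rangle}F(\xi),\qquad
F(\xi):=\exp\Big(\frac{\imath}{\varsigma}\,\rho(\xi_M,\eta_M)-\tfrac12\,Q(\xi)\Big).
$$
Since $Q$ is positive definite, extending the $\xi$-integral of $p_je^{\Gamma_2}$ to all of $\fg$ costs $O(k^{-\infty})$. The result is the Fourier transform of a polynomial times a Gaussian. It is bounded by a polynomial in $(\zeta,U_1,U_2)$ times $e^{-c\|\zeta\|^2+C\|\eta\|^2}$. As $\|\eta\|=O(k^\epsilon)$ and $\epsilon<\epsilon'$, we may then extend the $\zeta$-integral to all of $(\ft'_m)^\perp$ at the same cost.

For any Schwartz function $F_1$ on $\fg$ and any monomial $\zeta^\beta$, Fourier inversion gives
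\begin{equation}\label{eqn:inversion}
\int_{(\ft'_m)^\perp}\dd\zeta\int_\fg\zeta^\beta\,e^{\imath\langle\zeta,\xi\rangle}F_1(\xi)\,\dd\xi
=(2\pi)^{1+2n_G}\int_{\ft'_m}(\imath\,\partial)^\beta F_1(\xi)\,\dd\xi .
\end{equation}
We apply this to each monomial of $p_j$, with $F_1$ equal to $F$ times a monomial in $(\xi,U_1,U_2)$. Each derivative raises the degree of the polynomial factor by at most one and reverses its parity. So we are left with $\int_{\ft'_m}\tilde p_j\,F\,\dd\xi$, where $\tilde p_j(\xi,U_1,U_2)$ has degree $\le3j$ and parity $j$, and $\tilde p_0=1$.

On $\ft'_m$ we have $Q(\xi)=\|\xi_M\|^2/\varsigma$. Completing the square,
$$
\int_{\ft'_m}\tilde p_j\,F\,\dd\xi=\frac{(2\pi\varsigma)^{\frac{r_G-1}{2}}}{\mathcal D(m)}\,e^{-\frac{\|v_1+v_2\|^2}{2\varsigma}}\,P_j,
$$
where $P_j$ is the mean of $\tilde p_j(\xi+\imath\eta,U_1,U_2)$ for the probability density proportional to $e^{-Q(\xi)/2}$ on $\ft'_m$. Odd moments vanish, so $P_j$ has degree $\le3j$ and parity $j$, and $P_0=1$.

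It remains to collect the factors. The exponent is
$$
\kappa-\frac{\|v_1+v_2\|^2}{2\varsigma}=\frac{1}{\varsigma}\Big[\psi_2(w_1,w_2)-\|v_1\|^2-\|v_2\|^2\Big].
$$
By (\ref{eqn:dim}) and the equality $\varsigma\|\nu\|=\|\Phi(m)\|$, the coefficient is
$$
A_k\cdot\frac{(2\pi)^{1+2n_G}}{\|\nu\|\,|\det S_\nu|}\cdot\frac{(2\pi\varsigma)^{\frac{r_G-1}{2}}}{\mathcal D(m)}
=\Psi_\nu(m)\Big(\frac{k}{\varsigma\pi}\Big)^{d+\frac{1-r_G}{2}} .
$$

Finally, $A_k$ and the volume of $\Omega_k$ are bounded by a fixed power of $k$. So the error in (\ref{eqn:taylor}) contributes $O(k^{-L})$ if we expand to a sufficiently high order $N'\ge N$. The terms $k^{-j/2}P_j$ with $N\le j<N'$ are $O\big(k^{-N/2}(1+R)^{3N}\big)$, because $k^{-1/2}(1+R)^3$ is bounded. This proves Theorem \ref{thm:main}, with the stated remainder.\qed

\end{document}
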